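\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\define}{\textbf}
\renewcommand{\phi}{\varphi}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ext}{\textstyle\bigwedge\nolimits}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\prim}{prim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{ntheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Representations from a Koszul complex]{Representations on the cohomology of toric hypersurfaces from a Koszul complex}
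\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stapledon's formula and algorithm for the representation of a finite group on the cohomology of an invariant, non-degenerate hypersurface in a torus. The two halves of a single Koszul complex yield both the formula and the Lefschetz theorem on which the algorithm depends. No equivariant resolution of singularities is used. The argument also applies when the equation of the hypersurface is invariant only up to a character.
\end{abstract}

\maketitle

\section{Introduction}

A finite group of symmetries of a complex variety acts on each piece of the mixed Hodge structure on its cohomology, and one would like to identify the representations that occur. For a non-degenerate hypersurface in a torus, Danilov and Khovanski{\u\i} found the dimensions of these pieces \cite{DK}, and Stapledon found the representations \cite{StRep}. The latter result underlies the equivariant form of Batyrev--Borisov mirror symmetry \cite{StMirror}, and gives a criterion for effectiveness in equivariant Ehrhart theory (see \cite{StComm, Cl} for later developments). Our aim is to prove it in a simpler way.

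Let $G$ be a finite group acting on a lattice $M \cong \Z^d$ via $\rho: G \to GL(M)$. Let $X^\circ = \{ f = 0 \}$ be a $G$-invariant, non-degenerate hypersurface in $T = \Spec \C[M]$, with $d$-dimensional Newton polytope $P$ (see Section~\ref{s:setup}). Then $G$ multiplies $f$ by a linear character $\lambda$. Write $\chi_{mP}$ for the permutation representation on the lattice points of $mP$, and define virtual representations $\phi_i$ by
\begin{equation}\label{e:phi}
\sum_{i \ge 0} \phi_i t^i = (1 - t)\det(I - \rho t) \sum_{m \ge 0} \lambda^m \chi_{mP}\, t^m,
\end{equation}
where $\det(I - \rho t) = \sum_k (-t)^k \bigwedge^k \rho$. The problem is to compute the \define{equivariant Hodge-Deligne polynomial} of $X^\circ$. For any $G$-variety $W$, this is
\[
E_G(W) = \sum_{p,q} e^{p,q}_G(W) u^p v^q, \qquad e^{p,q}_G(W) = \sum_k (-1)^k H^{p,q}(H^k_c W).
\]

\begin{ntheorem}[Theorem~\ref{t:main}, Theorem~\ref{t:algorithm}]
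For every $p \ge 0$,
\[
\sum_q e^{p,q}_G(X^\circ) = (-1)^{d-1-p} {\ext^{d-1-p}} \rho + (-1)^{d-1} \det(\rho) \cdot \phi_{p+1}.
\]
Moreover, an explicit recursion over the faces of $P$ determines $E_G(X^\circ)$, and with it every representation $H^{p,q}(H^k_c X^\circ)$.
\end{ntheorem}

For $\lambda = 1$, this is Theorem~6.5 of \cite{StRep} together with the algorithm of Section~6 there. The hypothesis $\lambda = 1$ is made explicit in the erratum in \cite[Section~1]{StComm}, where general invariant hypersurfaces are left as an open problem. We obtain the theorem from the following statement about the pair $(T, X^\circ)$.

\begin{ntheorem}[Theorem~\ref{t:pair}]
We have $H^k(T, X^\circ) = 0$ for $k \ne d$, and for every $i \ge 0$ the dual of $\Gr_F^{d-i} H^d(T, X^\circ)$ equals $\det(\rho) \cdot \phi_i$.
\end{ntheorem}

Here is the idea. On a smooth toric compactification of $T$, the equation $f$ and its logarithmic derivatives are $d+1$ sections of a line bundle $L$ with no common zero, so their Koszul complex is exact. Twist it, and cut it where the exponent of $L$ passes from $-1$ to $0$. The sheaf at the cut computes a Hodge piece of $H^*(T, X^\circ)$. The left half shows that nothing survives below degree $d$. The right half shows that nothing survives above degree $d$, and its Euler characteristic is a coefficient of \eqref{e:phi}, up to a dual and a determinant. The resulting isomorphism is independent of the compactification, so it is equivariant even though $G$ need not act on that compactification.

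The proof in \cite{StRep} uses equivariant resolution of singularities \cite{AW} and a calculation with alternating sums along two families of exact sequences. To pass from the formula to the individual representations, it also invokes the Andreotti--Frankel theorem and the Lefschetz theorem for hypersurfaces in tori \cite[Proposition~3.9]{DK}. We need none of these three theorems, and one complex replaces the calculation. Another known route, indicated in \cite[Section~1]{StComm}, combines Hochster's Cohen--Macaulay theorem with Batyrev's description of the Hodge filtration by the Jacobian ring \cite[Corollary~6.10]{Ba}. We assume neither, and that description comes out of the proof (Remark~\ref{r:jacobian}). For trivial $G$ there is also a proof by degeneration, due to Katz and Stapledon \cite{KS}.

The complex itself is not new. The closest earlier work is that of Ruddat \cite[Section~3]{Ru}, who identified its intermediate cokernels with sheaves of logarithmic forms vanishing along the hypersurface, and used it to resolve them. The construction in Steps~1 and~2 of Section~\ref{s:pair} is essentially his. The general method of relating Hodge groups to Jacobian rings through such complexes is due to Green \cite{Gr}, and has a logarithmic version by Asakura and Saito \cite{AS}. What we add is the observation that this complex, read in both directions and shown to be independent of the fan, suffices for the equivariant theory. The passage from the formula to the algorithm by Poincar\'e duality follows \cite{DK, StRep}; we make it explicit by using the barycentric subdivision.

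The paper is arranged as follows. Section~\ref{s:setup} fixes the setup, and Section~\ref{s:background} lists the standard facts that we use. Section~\ref{s:pair} computes the cohomology of the pair, and Section~\ref{s:ehd} deduces the formula and the algorithm. Section~\ref{s:simple} recovers the closed formula of \cite{StRep} for simple polytopes.

\medskip
\noindent
{\it Notation and conventions.}
Cohomology has complex coefficients. Identities between representations hold in the representation ring $R(G)$. We write $A^\vee$ for the dual of $A$, and $A(g)$ for the trace of $g$. An element $g$ acts on functions, forms and cohomology by pullback along $g^{-1}$. Negative exterior powers are zero, and faces are non-empty. Throughout, $d \ge 1$ and $n = d - 1$.

\section{The setup}\label{s:setup}

Let $G$ act linearly on $M' = M \oplus \Z$, preserving the last co-ordinate, which we call the \define{height}. Let $\rho$ be the action on $M = M \times 0$, and put $V = M'_\C$, so that $V = \rho + 1$. Let $P \subseteq M_\R \times 1$ be a $G$-invariant lattice polytope of dimension $d$. For $m \ge 0$, let $S_m \subseteq \C[M']$ be the span of the monomials $x^w$ with $w \in mP \cap M'$, and put $S_m = 0$ for $m < 0$.

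Let $f = \sum a_w x^w \in S_1$ have Newton polytope $P$. For a face $Q$, let $f_Q$ be the sum of the terms with $w \in Q$, and let $M_Q \subseteq M$ be the lattice of vectors parallel to $Q$. If $w$ is any vertex of $Q$, then $x^{-w} f_Q$ is a function on $T_Q = \Spec \C[M_Q]$. We denote its zero locus by $X^\circ_Q$, and put $X^\circ = X^\circ_P$. We assume that $f$ is \define{non-degenerate}: each of these functions has non-zero differential at each of its zeros.

We also assume that $X^\circ$ is $G$-invariant. Then $g \cdot f$ and $f$ differ by a unit and have the same Newton polytope, so $g \cdot f = \lambda(g) f$ for a linear character $\lambda$. From now on we let $G$ act on $\C[M']$ by
\[
x^w \mapsto \lambda(g)^{-m} x^{gw} \qquad (w \textrm{ of height } m).
\]
This leaves the action on $T$ unchanged, and it fixes both $f$ and
\[
\delta = \sum_w a_w \, w \otimes x^w \in V \otimes S_1.
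\]
Since $S_m^\vee = \lambda^m \chi_{mP}$, the definition \eqref{e:phi} now reads
\begin{equation}\label{e:phii}
\phi_i = \sum_k (-1)^k {\ext^k} V \cdot S_{i-k}^\vee.
\end{equation}
A face $Q$ of positive dimension, with its stabilizer $G_Q$ and the polynomial $f_Q$, is another instance of this setup. We denote its invariants by $\rho_Q$ and $\phi_{Q,i}$. For a vertex $Q$, the variety $X^\circ_Q$ is empty and we put $\phi_{Q,i} = 0$ for $i > 0$.

\section{Toric geometry and Hodge theory}\label{s:background}

This section collects the textbook material needed for the proof. Our references are \cite{Fu} and \cite{PS}.

\subsection{Toric compactifications}
Let $N = \Hom(M, \Z)$, and let $\Sigma$ be a simplicial fan in $N_\R$ refining the normal fan of $P$. Let $\P = \P(\Sigma)$ be its toric variety, with boundary $D = \P \setminus T$. The polytope defines a line bundle $L$ on $\P$, generated by $x^w$ on the chart of any cone that lies in the normal cone of the vertex $w$. Let $Z \subseteq \P$ be the zero locus of the section $f$ of $L$. On such a chart it has equation $y = x^{-w} f$.

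Suppose that the relative interior of a $k$-dimensional cone $\tau$ lies in that of the normal cone of $Q$, and let $w$ be a vertex of $Q$. Put $M_\tau = \tau^\perp \cap M$. On the orbit $T_\tau = \Spec \C[M_\tau]$, the function $y$ restricts to $x^{-w} f_Q$. Hence $Z \cap T_\tau$ is the preimage of $X^\circ_Q$ under $T_\tau \to T_Q$. The chart of $\tau$ is $T_\tau \times (\C^k/A)$ for a finite group $A$. By non-degeneracy, near a point of $Z \cap T_\tau$ we may replace one of the co-ordinates on $T_\tau$ by $y$. Thus $Z$ has at worst quotient singularities. If $\Sigma$ is smooth, then $Z$ is smooth and $D + Z$ has simple normal crossings. In the smooth case we also have $M \otimes \cO_\P \cong \Omega^1_\P(\log D)$, via $\mu \mapsto d\log x^\mu$ \cite[Section~4.3]{Fu}.

The next lemma is well known; its two parts go back to Demazure and to Batyrev and Borisov.

\begin{lemma}\label{l:line}
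If $m \ge 0$, then $H^0(\P, L^m) = S_m$ and $H^q(\P, L^m) = 0$ for $q > 0$. If $m < 0$, then $H^q(\P, L^m) = 0$ for $q < d$.
\end{lemma}
\begin{proof}
Regard $P$ as a polytope in $M_\R$. By \cite[Section~3.5]{Fu}, the part of $H^q(\P, L^m)$ of weight $\mu \in M$ is $H^q(N_\R, N_\R \setminus C)$, where
\[
C = \{ \nu \in N_\R \mid \langle \mu, \nu \rangle \ge m \min_{w \in P} \langle w, \nu \rangle \}.
\]
If $m \ge 0$, then $N_\R \setminus C$ is convex, and is empty exactly when $\mu \in mP$. If $m < 0$, then $C$ is the cone dual to the $d$-dimensional polytope $\mu - mP$, so it is convex and contains no line. Hence $N_\R \setminus C$ is either contractible or equal to $N_\R \setminus \{0\}$.
\end{proof}

\subsection{The Hodge filtration of a pair}
Suppose that $\Sigma$ is smooth. The mixed Hodge structure on $H^*(T, X^\circ)$ is defined by the shifted cone of the restriction map
\[
\Omega^\bullet_\P(\log D) \to \Omega^\bullet_Z(\log (D \cap Z)),
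\]
and the spectral sequence of the Hodge filtration degenerates at $E_1$ (\cite[8.1.9, 8.3.8]{De}; see also \cite[Chapters~3 and~4]{PS}). This map is surjective. Its kernel is locally generated by $y$ and $dy$, so in degree $r$ it equals
\[
\cF^r = \Omega^r_\P(\log (D + Z)) \otimes \cO_\P(-Z).
\]
Therefore
\begin{equation}\label{e:hodge}
\Gr_F^r H^k(T, X^\circ) \cong H^{k-r}(\P, \cF^r),
\end{equation}
compatibly with pullback along morphisms of triples $(\P, D, Z)$.

\subsection{Additivity and duality}
The long exact sequences of cohomology and the K\"unneth isomorphism respect mixed Hodge structures and group actions. In particular, $E_G$ is multiplicative, and if $G$ permutes the strata of a stratification of $W$, then $E_G(W)(g)$ is the sum of the contributions of the $g$-stable strata.

Let $W$ have pure dimension $s$. The weights of $H^k_c W$ are at most $k$. If $W$ is smooth, then Poincar\'e duality gives
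\begin{equation}\label{e:open}
H^{p,q}(H^k_c W) = H^{s-p,s-q}(H^{2s-k} W)^\vee.
\end{equation}
For instance, $H^k T = \bigwedge^k \rho$ is self-dual and of type $(k,k)$, so $E_G(T)(g) = \det(uv - g \mid M)$. If $W$ is complete with at worst quotient singularities, then its cohomology is pure and
\begin{equation}\label{e:complete}
H^{p,q}(W) = H^{s-q,s-p}(W).
\end{equation}
Indeed, both sides are dual to $H^{s-p,s-q}(W)$, the first by Poincar\'e duality and the second by complex conjugation.

\section{Relative cohomology of hypersurfaces in tori}\label{s:pair}

This section contains the main argument. For trivial $G$, the theorem below is due to Danilov and Khovanski{\u\i} \cite{DK}; the formulation by relative cohomology appears in Stienstra's work \cite{Sti}, following \cite{Ba}.

\begin{theorem}\label{t:pair}
We have $H^k(T, X^\circ) = 0$ for $k \ne d$, and for every $i \ge 0$,
\[
\big( \Gr_F^{d-i} H^d(T, X^\circ) \big)^\vee = \det(\rho) \cdot \phi_i.
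\]
\end{theorem}

For the proof, choose any smooth fan $\Sigma$ refining the normal fan of $P$ \cite[Section~2.6]{Fu}. It need not be $G$-invariant.

\subsection{Step 1}
For $w \in M'$ of height $m$, put $\epsilon(w) = d\log (x^w/f^m)$. We claim that
\begin{equation}\label{e:euler}
0 \to L^{-1} \xrightarrow{\ \delta\ } V \otimes \cO_\P \xrightarrow{\ \epsilon\ } \Omega^1_\P(\log (D + Z)) \to 0
\end{equation}
is an exact sequence of vector bundles. Work on a chart where $x^w$ generates $L$, put $y = x^{-w} f$, and write
\[
V \otimes \cO_\P = \cO_\P \cdot w \, \oplus \, \Omega^1_\P(\log D).
\]
Then $\epsilon$ is the inclusion on the second summand and $\epsilon(w) = -dy/y$. So $\epsilon$ is surjective, and its kernel is a subbundle of rank one. This kernel contains $x^{-w}\delta = y \cdot w + dy$, which vanishes nowhere because $D + Z$ has normal crossings and $Z$ is smooth. This proves the claim.

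\subsection{Step 2}
Fix an integer $r \le d$. Since $\delta$ vanishes nowhere, the Koszul complex
\[
\cK^j = {\ext^j} V \otimes L^{j-r-1}, \qquad \textrm{with differential } \delta \wedge (\,\cdot\,),
\]
is exact. Identify $L^{-1}$ with $\cO_\P(-Z)$ using $f$. By \eqref{e:euler}, the cokernel of $\cK^{r-1} \to \cK^r$ is then $\cF^r$. So the complex breaks into two exact sequences
\begin{gather}
0 \to \cK^0 \to \cdots \to \cK^r \to \cF^r \to 0, \label{e:left} \\
0 \to \cF^r \to \cK^{r+1} \to \cdots \to \cK^{d+1} \to 0. \label{e:right}
\end{gather}
(If $r < 0$, then $\cF^r = 0$ and \eqref{e:right} is the whole complex.)

The powers of $L$ in \eqref{e:left} are negative, so by Lemma~\ref{l:line} they have no cohomology below degree $d$. This resolution has length $r$, and hence $H^q(\P, \cF^r) = 0$ when $q + r < d$. As $r$ was arbitrary, \eqref{e:hodge} gives $H^k(T, X^\circ) = 0$ for $k < d$.

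The powers of $L$ in \eqref{e:right} are non-negative, so by Lemma~\ref{l:line} this is an acyclic resolution of $\cF^r$. Its global sections form the complex of $G$-representations
\[
K_r^j = {\ext^j} V \otimes S_{j-r-1}, \qquad \textrm{with differential } \delta \wedge (\,\cdot\,),
\]
and \eqref{e:hodge} becomes an isomorphism
\[
\theta_\Sigma: \Gr_F^r H^k(T, X^\circ) \xrightarrow{\ \sim\ } H^{k+1}(K_r).
\]
The target is zero for $k > d$. Thus $H^k(T, X^\circ) = 0$ for all $k \ne d$, and $K_r$ is exact except in degree $d + 1$.

\subsection{Step 3}
We check that $\theta_\Sigma$ is equivariant. If $\Sigma'$ is a smooth refinement of $\Sigma$, then \eqref{e:euler} and \eqref{e:right} pull back to the corresponding sequences on $\P(\Sigma')$. Pullback is the identity on $H^*(T, X^\circ)$ and on $K_r$, so $\theta_{\Sigma'} = \theta_\Sigma$. Any two complete fans have a common smooth refinement, and hence $\theta_\Sigma$ does not depend on $\Sigma$. An element $g \in G$ induces an isomorphism $\P(\Sigma) \to \P(g\Sigma)$ respecting $D$, $L$, $f$, $\delta$ and $\epsilon$. Therefore
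\[
g \circ \theta_\Sigma \circ g^{-1} = \theta_{g\Sigma} = \theta_\Sigma.
\]
We may now take the Euler characteristic of $K_{d-i}$ in $R(G)$, to get
\[
\Gr_F^{d-i} H^d(T, X^\circ) = \sum_k (-1)^k {\ext^{d+1-k}} V \cdot S_{i-k}.
\]
The dual of $\bigwedge^{d+1-k} V$ is $\det(\rho) \cdot \bigwedge^k V$, so Theorem~\ref{t:pair} follows from \eqref{e:phii}. \qed

\begin{remark}\label{r:jacobian}
The theorem shows that each $\phi_i$ is effective, and that $\phi_i = 0$ for $i > d$ (cf. \cite[Corollary~6.6]{StRep}). Also, $H^{d+1}(K_{d-i})$ is $\det(\rho)$ times the degree $i$ part of the quotient of $\bigoplus_m S_m$ by the co-ordinates of $\delta$. This quotient is the Jacobian ring of \cite{Ba}.
\end{remark}

\section{The equivariant Hodge-Deligne polynomial}\label{s:ehd}

We now pass from the pair $(T, X^\circ)$ to $X^\circ$ itself. Recall that $n = d - 1$. For $\lambda = 1$, the results of this section are those of \cite[Section~6]{StRep}.

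\begin{theorem}\label{t:main}
For every $p \ge 0$,
\[
\sum_q e^{p,q}_G(X^\circ) = (-1)^{d-1-p} {\ext^{d-1-p}} \rho + (-1)^{d-1} \det(\rho) \cdot \phi_{p+1}.
\]
\end{theorem}
\begin{proof}
Put $r = d - 1 - p$. By \eqref{e:open}, the left hand side is the dual of $\sum_k (-1)^k \Gr_F^r H^k X^\circ$. By the long exact sequence of the pair and the vanishing in Theorem~\ref{t:pair}, this sum equals
\[
(-1)^r {\ext^r} \rho + (-1)^{d-1} \Gr_F^r H^d(T, X^\circ).
\]
Now dualize, and apply Theorem~\ref{t:pair} with $i = p + 1$.
\end{proof}

To state the algorithm, fix $g \in G$ and put
\begin{equation}\label{e:boundary}
\sum_{p,q} b^{p,q} u^p v^q = \sum_{Q_1 \subsetneq \cdots \subsetneq Q_k \subsetneq P} \frac{\det(uv - g \mid M/M_{Q_1})}{(uv - 1)^k} \, E_{G_{Q_1}}(X^\circ_{Q_1})(g).
\end{equation}
The sum runs over all chains of $k \ge 1$ proper, $g$-stable faces. We will see that each term is a polynomial. Only hypersurfaces of smaller dimension occur, so the numbers $b^{p,q}$ are known by induction.

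\begin{theorem}\label{t:algorithm}
The polynomial $E_G(X^\circ)$ is determined by the following rules.
\begin{enumerate}
\item If $p + q > n$, then $e^{p,q}_G(X^\circ)$ equals $(-1)^{n-p} \bigwedge^{n-p} \rho$ for $p = q$, and is zero for $p \ne q$.
\item If $p + q < n$, then $e^{p,q}_G(X^\circ)(g) = e^{n-q,n-p}_G(X^\circ)(g) + b^{n-q,n-p} - b^{p,q}$.
\item If $p + q = n$, then $e^{p,q}_G(X^\circ)$ is the only remaining unknown in the formula of Theorem~\ref{t:main}.
\end{enumerate}
Moreover, $H^k_c X^\circ$ is zero for $k < n$, and equals $\bigwedge^{2n-k} \rho$, of type $(k-n,k-n)$, for $k > n$. Hence $E_G(X^\circ)$ determines every $H^{p,q}(H^k_c X^\circ)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{t:pair}, the restriction $H^j T \to H^j X^\circ$ is bijective for $j < n$ and surjective for $j > n$. In the second case it is zero, since $H^j T$ is spanned by holomorphic $j$-forms. With \eqref{e:open}, this gives the last assertions. It also gives (1), because weights greater than $n$ occur in $H^k_c X^\circ$ only for $k > n$. Rule (3) is clear.

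For (2), take $\Sigma$ to be the barycentric subdivision of the normal fan. Explicitly, let $\nu_Q$ be the sum of the primitive ray generators of the normal cone of a proper face $Q$. The non-zero cones of $\Sigma$ are those spanned by $\nu_{Q_1}, \ldots, \nu_{Q_k}$ for a chain $Q_1 \subsetneq \cdots \subsetneq Q_k \subsetneq P$. This fan is simplicial and $G$-invariant, so $Z \subseteq \P(\Sigma)$ satisfies \eqref{e:complete}. It therefore suffices to show that \eqref{e:boundary} equals $E_G(Z \setminus X^\circ)(g)$.

The cone $\tau$ of a chain is $g$-stable exactly when every $Q_i$ is. In that case $g$ fixes $\tau$ pointwise, so it acts trivially on the rank $k$ lattice $M/M_\tau$. Put $Q = Q_1$, and choose a $g$-stable lattice $M''$ such that $M_Q \oplus M''$ has finite index in $M_\tau$. Then $X^\circ_Q \times \Spec \C[M'']$ is the quotient of $Z \cap T_\tau$ by a finite subgroup of $\ker(T_\tau \to T_Q)$. This kernel is connected and acts on $Z \cap T_\tau$, so it acts trivially on cohomology. Hence the quotient map, which commutes with $g$, is an isomorphism on $H^*_c$. The stratum $Z \cap T_\tau$ thus contributes $E_{G_Q}(X^\circ_Q)(g)$ times
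\[
\det(uv - g \mid M'') = \det(uv - g \mid M_\tau/M_Q) = \frac{\det(uv - g \mid M/M_Q)}{(uv - 1)^k}.
\]
Summing over $\tau$ gives \eqref{e:boundary}.
\end{proof}

\begin{example}
Let $\omega$ be a primitive cube root of unity, and let $G = \Z/3\Z$ permute the variables of the plane cubic $f = x_0^3 + \omega x_1^3 + \omega^2 x_2^3$ cyclically. Here $\lambda \ne 1$. An element $g \ne 1$ fixes exactly one lattice point of each $mP$, so
\[
\sum_i \phi_i(g) t^i = \frac{1 - t^3}{1 - \lambda(g) t} = 1 + \lambda(g) t + \lambda(g)^2 t^2.
\]
We find that $e^{1,0}_G(X^\circ) = -\lambda^2$. This agrees with the action of $G$ on the holomorphic $1$-form of the cubic, which is a residue with denominator $f$ and so transforms by $\lambda^{-1}$. In particular, the factor $\lambda^m$ cannot be dropped from \eqref{e:phi}.
\end{example}

\section{An application to simple polytopes}\label{s:simple}

For completeness, we deduce \cite[Theorem~7.1]{StRep}, by the argument given there. Assume that $P$ is \define{simple}, so that its normal fan is simplicial. Then the toric variety $Y$ of this fan and the closure $X \subseteq Y$ of $X^\circ$ have at worst quotient singularities. Since $X$ is ample, the usual Lefschetz hyperplane theorem says that $H^k Y \to H^k X$ is bijective for $k < n$ and injective for $k = n$. The cokernel for $k = n$ is the \define{primitive cohomology} $\bigoplus_p H^{p,n-p}_{\prim}(X)$.

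\begin{corollary}
If $P$ is simple and $p \ge \frac{d-1}{2}$, then
\[
H^{p,d-1-p}_{\prim}(X) = \sum_{[Q] \in P/G} (-1)^{d - \dim Q} \Ind_{G_Q}^G [\det(\rho_Q) \cdot \phi_{Q,p+1}],
\]
where the sum runs over the $G$-orbits of faces of $P$.
\end{corollary}
\begin{proof}
The first term on the right in Theorem~\ref{t:main} equals $\sum_q e^{p+1,q}_G(T)$. Summing that theorem over the strata of $X = \coprod X^\circ_Q$ and $Y = \coprod T_Q$ gives
\[
\sum_q e^{p,q}_G(X) - \sum_q e^{p+1,q}_G(Y) = \sum_{[Q] \in P/G} (-1)^{\dim Q - 1} \Ind_{G_Q}^G [\det(\rho_Q) \cdot \phi_{Q,p+1}].
\]
Since $E_G(Y)$ is a polynomial in $uv$, we have $H^{a,b}(Y) = 0$ for $a \ne b$. If $p + q < n$, then $q \ne p$, so both $H^{p,q}(X) = H^{p,q}(Y)$ and $H^{p+1,q+1}(Y)$ vanish. If $p + q > n$, then \eqref{e:complete} gives
\[
H^{p,q}(X) = H^{n-q,n-p}(X) = H^{n-q,n-p}(Y) = H^{p+1,q+1}(Y).
\]
If $p + q = n$, the same holds after removing the primitive part of $H^{p,q}(X)$. So the left hand side of the first display is $(-1)^{d-1} H^{p,n-p}_{\prim}(X)$, and the corollary follows.
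\end{proof}

\end{document}
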